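\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\fq{\mathbb{F}_q}
\def\UU{\mathbf{U}}
\def\Ab{\mathbf{A}}
\def\Cb{\mathbf{C}}
\def\Lb{\mathbf{L}}
\def\one{\mathbf{1}}
\def\Oc{\mathcal{O}}
\def\gen{\mathfrak{g}}
\def\hen{\mathfrak{h}}
\def\pen{\mathfrak{p}}
\def\nen{\mathfrak{n}}
\def\Sen{\mathfrak{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\para}[1]{\par\vspace{.15in}\noindent\textbf{#1}\ }

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{theore}{Theorem}
\newtheorem*{coro}{Corollary}
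\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[The Langlands isomorphism for spherical Hall algebras]
{Spherical Hall algebras, Hecke operators and the Langlands isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schiffmann and Vasserot which
identifies the spherical Hall algebra in genus $g$ with the spherical
$K$-theoretic Hall algebra of the genus $g$ commuting varieties. The proof
uses neither Green's theorem nor the Gindikin--Karpelevich formula. The
relations among Eisenstein series in all ranks are deduced from the
Riemann--Roch theorem in rank two and from the self-adjointness of the Hecke
operators.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\para{0.1.}
Fix a smooth, geometrically connected projective curve $X$ of genus $g$ over
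$\fq$. The finitely supported functions on isomorphism classes of vector
bundles on $X$ form an algebra under parabolic induction. Kapranov \cite{Kap}
showed that the functional equations of Eisenstein series are quadratic
relations in this Hall algebra. Its \emph{spherical} part $\UU^>_X$ is the
subalgebra generated by the characteristic functions $\one_d$ of the sets
$\Pic^dX$, $d\in\Z$. In \cite{SV}, Schiffmann and Vasserot determined
$\UU^>_X$ and matched it with a convolution algebra of coherent sheaves near
the trivial local system. The purpose of this paper is to simplify the proof
of their result.

\para{0.2.}
Both algebras are described by shuffle algebras in the sense of \cite{FO}.
Given a rational function $c(z)$, the product of two symmetric functions $P$,
$Q$ of $r$ and $s$ variables is
\begin{equation}\label{E:shuffle}
P\star Q=\sum_{I\sqcup J=\{1,\dots,r+s\},\ \#I=r}P(x_I)\,Q(x_J)
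\prod_{i\in I,\,j\in J}c(x_i/x_j).
\end{equation}
We write $\Ab_{c}$ for the unital algebra generated under $\star$ by the
monomials $x_1^d$, $d\in\Z$. Put
$R=\CC[q^{\pm1},\alpha_1^{\pm1},\dots,\alpha_g^{\pm1}]$,
$\bar\alpha_l=q/\alpha_l$ and
\begin{equation}\label{E:kernels}
\begin{gathered}
\zeta(z)=\frac{\prod_{l=1}^g(1-\alpha_lz)(1-\bar\alpha_lz)}{(1-z)(1-qz)},\\
k(z)=(1-qz)(1-qz^{-1})\zeta(z),\qquad \kappa(z)=z^{g-1}k(z^{-1}).
\end{gathered}
\end{equation}
The algebras $\Ab_k$, $\Ab_\kappa$ are taken over $R$. The cardinality of the
ground field and the Weil numbers of $X$ define a homomorphism $R\to\CC$,
whose effect is indicated by a subscript $X$. Thus $\zeta_X$ is the zeta
function of $X$, and $\kappa_X$ is the function called $g_X$ in \cite{SV}.

\begin{theore}[Schiffmann--Vasserot]\label{T:1}
For every $X$ there is an isomorphism of $\CC$-algebras
$\Upsilon_X:\UU^>_X\to\Ab_{\kappa_X}$ which takes $\one_d$ to $x_1^d$.
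\end{theore}

Next, the $K$-groups of the varieties
$$C_r=\Big\{(a_l,b_l)_{l=1,\dots,g}\in\mathfrak{gl}_r^{2g}\;;\;
\sum_l[a_l,b_l]=0\Big\},$$
equivariant for $GL_r$ and for a torus with representation ring $R$, add up
to a convolution algebra $\Cb$. Let $\bar\Cb$ be the subalgebra generated in
rank one, taken modulo torsion.

\begin{theore}[Schiffmann--Vasserot]\label{T:2}
There is an isomorphism of $R$-algebras $\Phi:\bar\Cb\to\Ab_k$ which takes
$x_1^d[\Oc_{C_1}]$ to $x_1^d$.
\end{theore}

On the strength of Theorem~\ref{T:1}, the universal spherical Hall algebra is
defined as $\UU^>_R=\Ab_\kappa$. Twisting its product by the canonical bundle
gives an algebra $\dot\UU^>_R$. The main result of \cite{SV}, Theorem~3.1
there, is the following Langlands isomorphism.

\begin{coro}
The algebras $\bar\Cb$ and $\dot\UU^>_R$ are anti-isomorphic, by a map which
turns tensor product with representations of $GL_r$ into Hecke operators.
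\end{coro}

The precise statement is Theorem~\ref{T:main} below. The normalization by
skyscraper sheaves chosen in \cite{SV} requires one element of $R$ to be
inverted, see Remark~\ref{R:normal}. We prove both that version and an
integral one.

\para{0.3.}
Most of the work lies in Theorem~\ref{T:1}. It is proved in \cite{SV} by
computing the constant term of $\one_{d_1}\cdots\one_{d_r}$, that is, by
establishing the Gindikin--Karpelevich formula. The computation takes place
in the extended Hall bialgebra of all coherent sheaves. It relies on Green's
theorem, on the coproduct of $\one_d$ and on scalar products in the Hall
algebra of torsion sheaves, and it passes through a second, nonsymmetric
shuffle algebra. The generalization in \cite{KSV} also rests on the constant
term formula. Later work such as \cite{NSS}, \cite{Yuan} quotes the theorem.

We avoid this computation and all the ingredients just listed. The algebras
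$\UU^>_X$ and $\Ab_{\kappa_X}$ are, in rank $r$, the images of two maps $E_r$
and $\Psi_r$ defined on Laurent polynomials in $r$ variables, and only the
kernels have to be compared. Since Hecke operators are self-adjoint, $E_r$
has the same kernel as a map $\varphi$ with values in an integral domain which
is linear over symmetric polynomials. The functional equation in rank two
says that $\varphi$, suitably weighted, is antisymmetric. Averaging over the
symmetric group then gives
$$D\cdot\varphi(P)=\Psi_r(P)\cdot\varphi(P_0)$$
for two fixed nonzero polynomials $D$, $P_0$. Hence the kernels agree. In
particular the absence of Hecke torsion, which is a corollary of the theorem
in \cite[\S1.12]{SV}, is here the reason for it.

\para{0.4.}
The separate ingredients are classical, and what we contribute is the remark
that they suffice. The action of Hecke operators on Eisenstein series and the
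functional equation may be found in \cite{Harder}, \cite{Laumon}, \cite{Kap}.
We prove the cases we need by direct counts, the second being the familiar
Riemann--Roch argument for zeta functions. The use of a scalar product to see
that the constant term is injective is taken from \cite[\S1.9]{SV}. The
relations of a shuffle algebra beyond the quadratic ones are known to be
governed by special loci, the wheels, see \cite{NSS}, \cite{Negut}.
Lemma~\ref{L:key} is an elementary form of this principle. In a related
spirit, Saffat \cite{Saffat} compares a module of ramified Eisenstein series
on $\mathbb{P}^1$ with a module given by generators and relations after
passing to a field of fractions. For Theorem~\ref{T:2} we claim no new idea.
It is the Koszul computation of \cite[\S2.5]{SV}, carried out for two factors
as in \cite{YZ}, and arranged so that neither the associativity of $\Cb$ nor
Thomason's localization theorem is needed.

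\para{0.5.}
Theorem~\ref{T:1} is proved in Section~1, Theorem~\ref{T:2} in Section~2 and
the Langlands isomorphism in Section~3. We use the definitions of \cite{SV}
but none of its results. The applications and the two appendices of \cite{SV}
are not discussed.

\section{The spherical Hall algebra}

\para{1.1.}
Until Section~1.7 the curve $X$ is fixed, coefficients are complex, and we
drop the subscript $X$ from $\zeta$ and $\kappa$. Let $\beta_j$ be the number
of effective divisors of degree $j$. We will use the standard formulas
\begin{equation}\label{E:zeta}
\zeta(z)=\sum_{j\geqslant0}\beta_jz^j
=\exp\Big(\sum_{d\geqslant1}\#X(\mathbb{F}_{q^d})\frac{z^d}{d}\Big),
\qquad \zeta(z/q)=q^{1-g}z^{2g-2}\zeta(z^{-1}).
\end{equation}
By Weil's bound $\#X(\mathbb{F}_{q^d})\geqslant q^d+1-2gq^{d/2}$, the set
$X(\mathbb{F}_{q^d})$ is nonempty for all large $d$. So $X$ has a divisor of
degree one, and $h=\#\Pic^dX$ does not depend on $d$. Recall also that a
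vector bundle has finitely many subsheaves of given rank and degree, and that
the degrees of its subsheaves are bounded above.

Set $\Lb_r=\CC[x_1^{\pm1},\dots,x_r^{\pm1}]$, $\Lambda_r=\Lb_r^{\Sen_r}$ and
$\Delta=\prod_{i<j}(x_i-x_j)$. For $d\in\Z^r$ we write
$x^d=x_1^{d_1}\cdots x_r^{d_r}$.

\para{1.2.}
Let $v^2=q^{-1}$. The Hall product of two finitely supported functions on
isomorphism classes of coherent sheaves is
$$(f\cdot f')(V)=\sum_{W\subseteq V}v^{-\langle V/W,W\rangle}f(V/W)f'(W).$$
Here the Euler form is expressed through ranks and degrees by
$\langle(r,d),(r',d')\rangle=(1-g)rr'+rd'-r'd$. The rank $r$ component
$\UU^>_X[r]$ is the image of the linear map
$$E_r:\Lb_r\to\UU^>_X,\qquad x^d\mapsto\one_{d_1}\cdots\one_{d_r}.$$
A \emph{flag of type $d$} in a vector bundle $V$ is a chain
$V=V_1\supset\dots\supset V_{r+1}=0$ in which $V_i/V_{i+1}$ is a line bundle
of degree $d_i$. If $F_d(V)$ denotes the number of such flags, then by
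definition of the product
\begin{equation}\label{E:flags}
E_r(x^d)=v^{\nu(d)}F_d,\qquad \nu(d)=(g-1)\tbinom r2+\sum_i(r+1-2i)d_i.
\end{equation}
In particular $E_r\neq0$.

\para{1.3.}
Let $\one_{0,n}$ be the characteristic function of the torsion sheaves of
degree $n$. The \emph{Hecke operator} $t_n$ is left multiplication by
$v^{-n}\one_{0,n}$ followed by restriction to vector bundles. In rank $r$ it
reads
\begin{equation}\label{E:hecke}
(t_n\bullet f)(V)=v^{(r-1)n}\sum_{W}f(W),
\end{equation}
where $W$ runs over the subsheaves of $V$ such that $V/W$ is torsion of
degree $n$. Put $\UU^0=\CC[t_1,t_2,\dots]$ and $t_0=1$, and define an algebra
homomorphism $\pi_r:\UU^0\to\Lambda_r$ by
\begin{equation}\label{E:pi}
\sum_{n\geqslant0}\pi_r(t_n)z^n=\prod_{i=1}^r\zeta(zx_i).
\end{equation}
Taking logarithms shows that this is the map $\pi_r$ of \cite[\S1.12]{SV}.
The factor $v^{-n}$ only serves to keep $v$ out of \eqref{E:pi}.

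\begin{lem}\label{L:hecke}
We have $t_n\bullet E_r(P)=E_r(\pi_r(t_n)P)$ for all $P\in\Lb_r$. In
particular $\UU^0$ acts on $\UU^>_X[r]$.
\end{lem}

\begin{proof}
For $W\subseteq V$ as in \eqref{E:hecke}, the flags of $V$ and of $W$
correspond bijectively by $W_i=W\cap V_i$. Fix a flag of $V$, with quotients
$L_i$, and effective divisors $D_i$ of degrees $m_i$. We count the subsheaves
$W$ with $W_i/W_{i+1}=L_i(-D_i)$ for all $i$. Once $W_{i+1}$ is chosen, giving
$W_i$ amounts to lifting the inclusion $L_i(-D_i)\to L_i$ to $V_i/W_{i+1}$.
The kernel of $V_i/W_{i+1}\to L_i$ is a torsion sheaf of degree
$m_{i+1}+\dots+m_r$, and $\Ext^1$ from a line bundle to a torsion sheaf
vanishes. So there are $q^{m_{i+1}+\dots+m_r}$ lifts. Therefore
$$\sum_WF_d(W)=\sum_{m\in\N^r,\ \sum m_i=n}
\beta_{m_1}\cdots\beta_{m_r}\,q^{\sum_i(i-1)m_i}\,F_{d+m}(V).$$
As $v^{(r-1)n+\nu(d)}q^{\sum_i(i-1)m_i}=v^{\nu(d+m)}$, this says that
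$t_n\bullet E_r(x^d)=\sum_m\beta_{m_1}\cdots\beta_{m_r}E_r(x^{d+m})$.
\end{proof}

\begin{lem}\label{L:frac}
The rings $\pi_r(\UU^0)$ and $\Lambda_r$ have the same field of fractions.
\end{lem}

\begin{proof}
By \eqref{E:zeta} and \eqref{E:pi}, the ring $\pi_r(\UU^0)$ contains
$\#X(\mathbb{F}_{q^d})\,p_d$, where $p_d=\sum_ix_i^d$. So it contains $p_d$
for all $d$ at least equal to some $d_0$. The elementary symmetric polynomials
$e_1,\dots,e_r$ solve the linear system
$$p_{d+r}-e_1p_{d+r-1}+\dots+(-1)^re_rp_d=0,\qquad d_0\leqslant d<d_0+r.$$
Up to sign its determinant is
$\det(p_{d_0+i+j})_{0\leqslant i,j<r}=e_r^{d_0}\Delta^2\neq0$. Now apply
Cramer's rule.
\end{proof}

\para{1.4.}
The only relation in $\UU^>_X$ which we check by hand is the functional
equation in rank two. Note that $(1-z)\kappa(z)$ is a Laurent polynomial, so
$\kappa(x_2/x_1)A$ lies in $\Lb_2$ when $A\in\Lb_2$ is antisymmetric.

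\begin{lem}\label{L:two}
If $A\in\Lb_2$ is antisymmetric then $E_2(\kappa(x_2/x_1)A)=0$.
\end{lem}

\begin{proof}
We evaluate at a bundle $V$ of rank two and degree $n$. We may assume that
$A$ is homogeneous of degree $n$. Let $s_l$ be the number of line subbundles
of $V$ of degree $l$, and put $m_l=\sum_{L\in\Pic^lX}\#\Hom(L,V)$. A rank one
subsheaf of $V$ is, in a unique way, a line subbundle twisted down by an
effective divisor. Hence
\begin{equation}\label{E:count}
m_l=h+(q-1)\sum_{j\geqslant0}\beta_js_{l+j}.
\end{equation}
For $L$ of degree $l$, the line bundle
$L'=\det V\otimes L^{-1}\otimes\Omega_X^{-1}$ has degree $l'=n+2-2g-l$. Since
$V^\vee\simeq V\otimes(\det V)^{-1}$, Riemann--Roch and Serre duality give
$\dim\Hom(L,V)-\dim\Hom(L',V)=l'-l$. Summing over $L$ we get
\begin{equation}\label{E:RR}
q^lm_l=q^{l'}m_{l'}\qquad\text{whenever }l+l'=n+2-2g.
\end{equation}

Put $z=x_2/x_1$ and define two linear forms on $x_1^n\CC[z^{\pm1}]$ by
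$$\epsilon(x_1^nz^l)=q^ls_l,\qquad\sigma(x_1^nz^l)=q^lm_l.$$
By \eqref{E:flags} we have $E_2(P)(V)=v^{g-1+n}\epsilon(P)$. As $s_l=0$ for
large $l$, the form $\epsilon$ extends termwise to $x_1^n\CC((z))$, and
\eqref{E:count} becomes
$$\sigma(P)=h\,P(1,q)+(q-1)\,\epsilon\big(\zeta(z/q)P\big).$$
Equation \eqref{E:RR} says that $\sigma(z^{1-g}Q)$ is unchanged when the two
variables of $Q$ are swapped, so it vanishes for antisymmetric $Q$. Take
$P=z^{1-g}(1-qz)(1-qz^{-1})A$. Then $\sigma(P)=0$ and $P(1,q)=0$, whence
$\epsilon(\zeta(z/q)P)=0$. Finally $\zeta(z/q)P=q^{1-g}\kappa(z)A$ by
\eqref{E:zeta}.
\end{proof}

\para{1.5.}
Put $y_i=x_{i+1}/x_i$ for $1\leqslant i\leqslant r$, with $x_{r+1}=1$. The
ring
$$\widehat\Lb_r=\CC[[y_1,\dots,y_r]][(y_1\cdots y_r)^{-1}]$$
is an integral domain which contains $\Lb_r$.

\begin{prop}\label{P:linear}
There is a $\Lambda_r$-linear map $\varphi:\Lb_r\to\widehat\Lb_r$ with
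$\Ker\varphi=\Ker E_r$.
\end{prop}

\begin{proof}
Consider the symmetric bilinear form
$$(f,f')=\sum_V\frac{f(V^\vee)f'(V)}{\#\Aut V}$$
on $\UU^>_X[r]$, and set
$$\varphi(P)=\sum_{d\in\Z^r}\big(E_r(P),E_r(x^d)\big)\,x^{-d}.$$
If the coefficient of $x^{-d}=\prod_iy_i^{d_1+\dots+d_i}$ is nonzero, then one
of finitely many bundles, depending only on $P$, has a flag of type $d$. The
sums $d_1+\dots+d_i$ are degrees of quotients of that bundle, so they are
bounded below. Thus $\varphi(P)\in\widehat\Lb_r$.

The functions $F_d$ are real, they span $\UU^>_X[r]$, and
$F_d(V^\vee)=F_{(-d_r,\dots,-d_1)}(V)$. So for $f\in\UU^>_X[r]$ the function
$f^*(V)=\overline{f(V^\vee)}$ is again in $\UU^>_X[r]$, and $(f,f^*)>0$ if
$f\neq0$. The form is therefore nondegenerate, which gives
$\Ker\varphi=\Ker E_r$.

Let $i_n(W,V)$ be the number of injections $W\to V^\vee$ whose cokernel is
torsion of degree $n$. By \eqref{E:hecke},
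$$(t_n\bullet f,f')=v^{(r-1)n}\sum_{W,V}
\frac{i_n(W,V)}{\#\Aut W\cdot\#\Aut V}\,f(W)f'(V).$$
Transposition gives $i_n(W,V)=i_n(V,W)$, so $t_n$ is self-adjoint. By
Lemma~\ref{L:hecke} we get $(E_r(aP),E_r(x^d))=(E_r(P),E_r(ax^d))$ for all
$a\in\pi_r(\UU^0)$. Expanding $a$ in monomials, this means that
$\varphi(aP)=a\varphi(P)$. Now let $a\in\Lambda_r$ be arbitrary. By
Lemma~\ref{L:frac} there is $b\neq0$ such that $b$ and $ba$ both lie in
$\pi_r(\UU^0)$. Then $b\varphi(aP)=\varphi(baP)=ba\varphi(P)$, and we may
cancel $b$.
\end{proof}

\begin{rem}
Up to a scalar and the order of the variables, $\varphi(P)$ is the constant
term of $E_r(P)$. We will not need its value for any $P$.
\end{rem}

\para{1.6.}
We turn to shuffle algebras. Let $c(z)\neq0$ be such that $(1-z)c(z)$ is a
Laurent polynomial. By \eqref{E:shuffle}, the rank $r$ component of $\Ab_c$
is the image of the $\Lambda_r$-linear map
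$$\Psi_r:P\mapsto\sum_{w\in\Sen_r}w\Big(P\prod_{i<j}c(x_i/x_j)\Big),
\qquad P\in\Lb_r,$$
which takes $x^d$ to $x_1^{d_1}\star\dots\star x_1^{d_r}$. Introduce the
Laurent polynomials
$$N_{ij}=(x_i-x_j)\,c(x_i/x_j),\qquad N^+=\prod_{i<j}N_{ij},\qquad
N^-=\prod_{i<j}N_{ji}.$$
The product $N^+N^-$ is symmetric and nonzero, and
\begin{equation}\label{E:alt}
\Delta\,\Psi_r(P)=\sum_{w\in\Sen_r}\sgn(w)\,w(N^+P).
\end{equation}
The right hand side is divisible by $\Delta$, so the image of $\Psi_r$ is an
ideal of $\Lambda_r$.

\begin{lem}\label{L:key}
Let $\varphi:\Lb_r\to\widehat\Lb_r$ be a nonzero $\Lambda_r$-linear map.
Assume that $\varphi(N_{i+1,i}S)=0$ whenever $i<r$ and $S\in\Lb_r$ is
symmetric in $x_i,x_{i+1}$. Then $\Ker\varphi=\Ker\Psi_r$.
\end{lem}

\begin{proof}
The transposition $w=(i,i+1)$ permutes the factors of $N^-$ other than
$N_{i+1,i}$, so $\varphi(N^-(Q+wQ))=0$ for all $Q\in\Lb_r$. These
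transpositions generate $\Sen_r$. Hence
$\varphi(N^-\,wQ)=\sgn(w)\varphi(N^-Q)$ for every $w\in\Sen_r$. Take $Q=N^+P$,
multiply by $\sgn(w)$ and sum over $w$. By \eqref{E:alt} and
$\Lambda_r$-linearity we obtain
\begin{equation}\label{E:key}
\Psi_r(P)\,\varphi(N^-\Delta)=r!\,N^+N^-\,\varphi(P).
\end{equation}
This identity holds in an integral domain. Since $\varphi\neq0$, it shows
first that $\varphi(N^-\Delta)\neq0$, and then that the two kernels are equal.
\end{proof}

\begin{theo}\label{T:hall}
There is an algebra isomorphism $\Upsilon_X:\UU^>_X\to\Ab_{\kappa_X}$ with
$\Upsilon_X(\one_d)=x_1^d$. It satisfies
$\Upsilon_X(u\bullet f)=\pi_r(u)\Upsilon_X(f)$ for $u\in\UU^0$ and
$f\in\UU^>_X[r]$.
\end{theo}

\begin{proof}
Take $c=\kappa$. An element $S$ as in Lemma~\ref{L:key} is a sum of products
of a symmetric Laurent polynomial in $x_i,x_{i+1}$ by a monomial in the other
variables. So Lemma~\ref{L:two}, applied to the factors $i$ and $i+1$ of the
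Hall product, gives $E_r(N_{i+1,i}S)=0$. As $E_r\neq0$, the map $\varphi$ of
Proposition~\ref{P:linear} satisfies the hypotheses of Lemma~\ref{L:key}.
Hence $\Ker E_r=\Ker\Psi_r$ for every $r$. In other words the generators
$\one_d$ and $x_1^d$ obey the same relations, and $E_r(P)\mapsto\Psi_r(P)$ is
an algebra isomorphism. The second claim follows from Lemma~\ref{L:hecke} and
the $\Lambda_r$-linearity of $\Psi_r$.
\end{proof}

\para{1.7.}
It remains to recall the universal and twisted forms, defined in
\cite[\S\S1.11, 1.13]{SV}. From now on $q$ and the $\alpha_l$ are
indeterminates, and $\Lambda_{R,r}=R\otimes\Lambda_r$. Put
$\UU^>_R=\Ab_\kappa$ and write $\one_d$ for its generator $x_1^d$. Formula
\eqref{E:alt} holds over $R$, so $\UU^>_R[r]$ is an ideal of $\Lambda_{R,r}$.
The algebra $\UU^0_R=R\otimes\UU^0$ acts on it by $u\bullet f=\pi_r(u)f$, with
$\pi_r$ given by \eqref{E:pi}. For each curve $X$ of genus $g$, specializing
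the coefficients and applying $\Upsilon_X^{-1}$ yields a surjective algebra
homomorphism $\UU^>_R\to\UU^>_X$. By Theorem~\ref{T:hall} it respects the
generators and the Hecke operators.

Let $\tau$ be the automorphism $\one_d\mapsto\one_{d+g-1}$ of either algebra.
On $\UU^>_X$ it is induced by tensoring with any line bundle of degree $g-1$,
which plays the role of $\Omega_X^{1/2}$. On $\UU^>_R[r]$ it is the
multiplication by $(x_1\cdots x_r)^{g-1}$. The twisted algebras
$\dot\UU^>_X$, $\dot\UU^>_R$ are the same Hecke modules with the product
$$f\circ f'=\tau^{-s}(f)\cdot\tau^r(f'),$$
where $f$, $f'$ have ranks $r$, $s$. Specialization commutes with $\tau$, so it
also respects $\circ$. In \eqref{E:shuffle} the twist multiplies each factor
$\kappa(x_i/x_j)$ by $(x_i/x_j)^{1-g}$, which turns it into $k(x_j/x_i)$.
This changes $\Psi_r(P)$ only by multiplying $P$ by a fixed monomial, so the
image of $\Psi_r$ stays the same. Therefore
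\begin{equation}\label{E:twist}
\dot\UU^>_R=\Ab_{k(z^{-1})}.
\end{equation}

\section{The K-theoretic Hall algebra}

\para{2.1.}
All varieties in this section are complex. We write $K^\Gamma(Y)$ for the
complexified Grothendieck group of $\Gamma$-equivariant coherent sheaves on
$Y$, and we identify a virtual representation with its character on a maximal
torus. If $Y$ is smooth with a fixed point $0$, let $\xi|_0$ be the derived
fibre of $\xi\in K^\Gamma(Y)$ at $0$. For a representation $M$ with weights
$\chi$ put
$$\lambda(M)=\sum_i(-1)^i\big[{\textstyle\bigwedge^i}M^*\big]
=\prod_\chi(1-\chi^{-1}).$$
Besides functoriality and base change we use three standard facts, see
\cite[\S\S5.3, 5.4, 6.1]{CG} and \cite{AB}.

\smallskip

$(a)$ \emph{Thom isomorphism.} For a representation $M$, the map
$\xi\mapsto\xi|_0$ is an isomorphism $K^\Gamma(M)\to K^\Gamma(\mathrm{pt})$.

$(b)$ \emph{Koszul formula.} If $\iota:M'\to M$ is the inclusion of a
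subrepresentation, then $(\iota_*\xi)|_0=\lambda(M/M')\,\xi|_0$.

$(c)$ \emph{Weyl's formula.} Let $P\subset G=GL_{r+s}$ be the stabilizer of
$\CC^r$. The Euler characteristic of the bundle on $G/P$ induced from a
representation of $P$ with character $\theta$ is
$$\sum_{w\in\Sen_{r+s}/\Sen_r\times\Sen_s}
w\Big(\theta\prod_{i\leqslant r<j}(1-x_i/x_j)^{-1}\Big).$$

\para{2.2.}
Let $T$ be the torus whose character lattice has the basis
$q,\alpha_1,\dots,\alpha_g$. The group $T\times GL_r$ has representation ring
$\Lambda_{R,r}$. It acts on $M_r=\mathfrak{gl}_r^{2g}$, with $GL_r$ acting by
conjugation and $T$ scaling $a_l$ by $\alpha_l^{-1}$ and $b_l$ by
$\bar\alpha_l^{-1}$. This convention incorporates the identification of tori
made in \cite[\S3.1]{SV}. The map $\mu(a,b)=\sum_l[a_l,b_l]$ has weight
$q^{-1}$ and $C_r=\mu^{-1}(0)$. Set
$$\Cb_r=K^{T\times GL_r}(C_r),\qquad\Cb=\bigoplus_{r\geqslant0}\Cb_r.$$
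Let $\gamma:\Cb_r\to\Lambda_{R,r}$ be the direct image to $M_r$ followed by
the derived fibre at $0$. This map is $\Lambda_{R,r}$-linear.

\begin{lem}\label{L:torsion}
For $\xi\in\Cb_r$ we have $\lambda(M_r)\,\xi=\gamma(\xi)\,[\Oc_{\{0\}}]$. The
kernel of $\gamma$ is the $\Lambda_{R,r}$-torsion submodule of $\Cb_r$.
\end{lem}

\begin{proof}
Let $\mathcal{F}$ be an equivariant coherent sheaf on $C_r$. The Koszul
complex $\bigwedge^\bullet M_r^*\otimes\mathcal{F}$ is a complex of sheaves on
$C_r$ with homology $\Tor_\bullet^{\Oc_{M_r}}(\Oc_{\{0\}},\mathcal{F})$.
Taking classes gives the formula. No weight of $M_r$ is trivial, so
$\lambda(M_r)\neq0$ and $\Ker\gamma$ is torsion. Conversely $\gamma$ kills
torsion because $\Lambda_{R,r}$ is a domain.
\end{proof}

\para{2.3.}
We now recall the product $\Cb_r\otimes_R\Cb_s\to\Cb_{r+s}$. Let $P\subset G$
be as in $(c)$, with Levi factor $H=GL_r\times GL_s$ and Lie algebras
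$\pen=\hen\oplus\nen\subset\gen$. A subscript $\hen$ denotes the projection
from $\pen$ to $\hen$. Put
$$Y=\{(y,m)\in\pen\times\hen^{2g}\;;\;y_\hen=\mu(m)\},$$
with $T$ scaling $y$ by $q^{-1}$. The map $(y,m)\mapsto(y-y_\hen,m)$ is a
$T\times H$-equivariant isomorphism
\begin{equation}\label{E:Y}
Y\simeq q^{-1}\nen\oplus\hen^{2g},
\end{equation}
so $Y$ is smooth. Consider the maps
$$C_r\times C_s\xrightarrow{\ j\ }Y\xleftarrow{\ \phi\ }\pen^{2g},\qquad
G\times_P\pen^{2g}\xrightarrow{\ \psi\ }\gen^{2g},$$
where $j(m)=(0,m)$, $\phi(m)=(\mu(m),m_\hen)$, and the proper map $\psi$ is
given by conjugation. The group $P$ acts on $C_r\times C_s$ through $H$. The
product is
\begin{equation}\label{E:product}
\xi*\xi'=R\psi_*\Ind_P^G\,L\phi^*\,j_*(\xi\boxtimes\xi').
\end{equation}
Here the operations are performed in $K$-theory with supports. The pull-back
is supported on $\pen^{2g}\cap C_{r+s}$, so the result is a class on
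$C_{r+s}$.

\begin{rem}
In \cite[\S\S2.1, 2.3]{SV} the product is introduced through the conormal
bundle of $G\times_P\pen^g$ in $(G\times_P\hen^g)\times\gen^g$. This is the
same correspondence. Indeed, via the trace form, a covector on
$G\times_P\hen^g$ at $[1,a']$ is a pair $(y,b')\in\gen\times\hen^g$ with
$\tr(yu)=\tr(\mu(a',b')u_\hen)$ for all $u\in\pen$. This says that
$(y,a',b')\in Y$. So the cotangent bundle is $G\times_PY$, and its moment map
vanishes where $y=0$. For $a\in\pen^g$, a covector $(y,b')$ at $[1,a_\hen]$
and a covector $b$ on $\gen^g$ at $a$ have the same pull-back to
$G\times_P\pen^g$ exactly when $y=\mu(a,b)$, $b\in\pen^g$ and $b'=b_\hen$.
So, up to the usual sign, the conormal bundle is $G\times_P\pen^{2g}$, with
projections given by $\phi$ and $\psi$.
\end{rem}

\begin{prop}\label{P:mult}
We have $\gamma(\xi*\xi')=\gamma(\xi)\star\gamma(\xi')$, where $\star$ is the
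shuffle product attached to $k(z)$.
\end{prop}

\begin{proof}
As $\gamma$ factors through the $K$-group of $\gen^{2g}$, we may forget the
supports in \eqref{E:product}. Put $\omega=L\phi^*j_*(\xi\boxtimes\xi')$.
Under \eqref{E:Y} the map $j$ becomes the inclusion of $C_r\times C_s$ in the
second summand. Since $\phi(0)=0$, formula $(b)$ for the group $T\times H$
gives
$$\omega|_0=\big(j_*(\xi\boxtimes\xi')\big)|_0
=\lambda(q^{-1}\nen)\,\big(\gamma(\xi)\boxtimes\gamma(\xi')\big).$$
The map $\psi$ is the embedding
$G\times_P\pen^{2g}\subset G\times_P\gen^{2g}\simeq G/P\times\gen^{2g}$
followed by the projection to $\gen^{2g}$. By base change for this projection
and by $(b)$, the class $\gamma(\xi*\xi')$ is the Euler characteristic of the
virtual bundle on $G/P$ induced from
$\theta=\lambda(\gen^{2g}/\pen^{2g})\,\omega|_0$. The weights of $\nen$ are
the $x_i/x_j$ with $i\leqslant r<j$, and those of $\gen/\pen$ are their
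inverses. Hence
$$\theta=\big(\gamma(\xi)\boxtimes\gamma(\xi')\big)\prod_{i\leqslant r<j}
\Big((1-qx_j/x_i)\prod_{l=1}^g(1-\alpha_lx_i/x_j)(1-\bar\alpha_lx_i/x_j)\Big).$$
The factor indexed by $(i,j)$ equals $(1-x_i/x_j)\,k(x_i/x_j)$. So $(c)$
yields \eqref{E:shuffle}.
\end{proof}

\para{2.4.}
By Lemma~\ref{L:torsion} and Proposition~\ref{P:mult}, the torsion submodules
of the $\Cb_r$ form a two-sided ideal of $\Cb$, and $\gamma$ embeds the
quotient in the shuffle algebra of all symmetric functions. Let $\bar\Cb$ be
the subalgebra of this quotient generated by $\Cb_1$. By $(a)$, it is also
the image in $\bigoplus_rK^{T\times GL_r}(M_r)$ of the subalgebra of $\Cb$
generated by $\Cb_1$, which is the definition used in \cite[\S2.4]{SV}.

\begin{theo}\label{T:K}
The map $\gamma$ induces an $R$-algebra isomorphism $\Phi:\bar\Cb\to\Ab_k$
with $\Phi(x_1^d[\Oc_{C_1}])=x_1^d$. Each $\bar\Cb_r$ is stable under
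$\Lambda_{R,r}$, and $\Phi$ is $\Lambda_{R,r}$-linear on it.
\end{theo}

\begin{proof}
We have $C_1=M_1$. So by $(a)$ the map $\gamma$ identifies $\Cb_1$ with
$R[x_1^{\pm1}]$, sending $[\Oc_{C_1}]$ to $1$. Being multiplicative and
injective modulo torsion, it identifies the algebras which they generate. The
last claim holds because $\gamma$ is $\Lambda_{R,r}$-linear and the rank $r$
component of $\Ab_k$ is an ideal of $\Lambda_{R,r}$.
\end{proof}

\section{The isomorphism}

\para{3.1.}
Put $\eta=\lambda(M_1)=\prod_l(1-\alpha_l)(1-\bar\alpha_l)\in R$. Its value at
a curve $X$ is the nonzero number $\#\Pic^0X$. By Lemma~\ref{L:torsion} we
have
\begin{equation}\label{E:sky}
[\Oc_{\{0\}}]=\eta\,[\Oc_{C_1}]\quad\text{in }\Cb_1.
\end{equation}

\begin{theo}\label{T:main}
$(a)$ There is a unique $R$-algebra anti-isomorphism
$\Theta^0:\bar\Cb\to\dot\UU^>_R$ which takes $x_1^d[\Oc_{C_1}]$ to $\one_d$
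for all $d\in\Z$.

$(b)$ There is a unique $R[\eta^{-1}]$-algebra anti-isomorphism
$\Theta:\bar\Cb[\eta^{-1}]\to\dot\UU^>_R[\eta^{-1}]$ which takes
$x_1^d[\Oc_{\{0\}}]$ to $\one_d$ for all $d\in\Z$. It maps the $R$-subalgebra
generated by the classes $x_1^d[\Oc_{\{0\}}]$ onto $\dot\UU^>_R$.

$(c)$ For $u\in\UU^0_R$ and $\xi\in\bar\Cb_r$ we have
$$\Theta^0(\pi_r(u)\xi)=u\bullet\Theta^0(\xi),\qquad
\Theta(\pi_r(u)\xi)=u\bullet\Theta(\xi).$$
\end{theo}

\begin{proof}
Exchanging $I$ and $J$ in \eqref{E:shuffle} shows that $\Ab_{k(z^{-1})}$ is
the opposite algebra of $\Ab_{k(z)}$. So by \eqref{E:twist} and
Theorem~\ref{T:K} we may take $\Theta^0=\Phi$. Define $\Theta$ to be
$\eta^{-r}\Theta^0$ in rank $r$. By \eqref{E:sky} it takes
$x_1^d[\Oc_{\{0\}}]$ to $\one_d$, and $(b)$ follows. Both maps are unique since
the algebras are generated in rank one. Finally $(c)$ holds because $\Phi$ is
$\Lambda_{R,r}$-linear.
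\end{proof}

Composing with the specialization of Section~1.7, we obtain for every curve
$X$ of genus $g$ a surjective anti-homomorphism $\bar\Cb\to\dot\UU^>_X$, under
which $\pi_r(t_n)$ acts as the Hecke operator \eqref{E:hecke}. By
Theorem~\ref{T:hall}, a class $\xi$ is sent to the zero function if and only
if $\Phi(\xi)_X=0$.

\begin{rem}\label{R:normal}
Theorem~3.1 of \cite{SV} is stated with the normalization $(b)$, but for the
algebra $\bar\Cb$ over $R$. For $g>0$ the element $\eta$ is not a unit, so by
\eqref{E:sky} no $R$-linear map $\bar\Cb_1\to R[x_1^{\pm1}]$ takes
$[\Oc_{\{0\}}]$ to $1$. The statement must therefore be read as in $(a)$ or
$(b)$. The map constructed in \cite{SV} also divides by $\eta^r$ in rank $r$,
up to a power of $q$.
\end{rem}

\end{document}
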